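\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\MinS}{{\rm MinS}}
\newcommand{\MinJ}{{\rm MinJ}}
\newcommand{\upd}{\mathcal{D}}

\begin{document}
\title{Simple Proofs of Fragmentation Bounds for Data Deduplication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deduplicated storage system keeps few copies of each data chunk, and the
chunks of a file may therefore end up far from each other. Li, Sima,
Shomorony and Milenkovic modeled files as paths in a graph and measured this
effect through a \emph{stretch metric} and a \emph{jump metric}. We give short
proofs of their principal theorems. First, we derive their $4$-approximation
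theorem for the jump metric of trees from one observation: a stored chunk has
at most two neighbors, so it cannot be next to each of three subtrees. Second,
we fold a path with $k$ extra edges by one application of the Borsuk--Ulam
theorem. This also lowers their bandwidth bound $\lfloor(9k+1)/5\rfloor$ to
$k+1$, which is optimal for every $k\geq1$. Third, we obtain their normal form
for linear codes with one redundant chunk by expanding a determinant, and we
shorten the proofs of their bounds on the stretch gained by coding.
\end{abstract}

\section{Introduction}\label{sec:intro}
Deduplication saves space by letting different files share the chunks they
have in common. The cost appears when a file is read back. A shared chunk
cannot be adjacent to all the chunks with which it is used, so the reader must
either scan unwanted data or move between several locations. This is known as
\emph{fragmentation}.

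Li, Sima, Shomorony and Milenkovic~\cite{LSSM} proposed a combinatorial model
of fragmentation in which chunks are the nodes of a graph and files are its
paths. Their main algorithmic theorem concerns hierarchical data. It states
that if a tree is cut optimally into downward paths, and these paths are
stored one after another, then the worst-case number of jumps is within a
factor of four of the optimum. For the stretch metric, they bounded the
bandwidth of sparse Hamiltonian graphs and described what coding can achieve
with at most one redundant chunk.

Here, we give a new proof of the theorem on trees. We label each node by a
count of jumps and show that the connected parts of equal label have at most
two leaves. The desired decomposition can then be read off from the labels. We
also simplify the proofs of the above results on the stretch metric. No
statement of~\cite{LSSM} is assumed. The proof for trees uses no outside
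result at all, and the other proofs use only linear algebra, Hall's theorem
and the Borsuk--Ulam theorem.

Section~\ref{sec:formulation} recalls the model, and
Section~\ref{sec:summary} lists the results and compares the proofs with the
earlier ones. Sections~\ref{sec:stretch} and~\ref{sec:jump} treat the stretch
and jump metrics, respectively, and may be read in either order.
Section~\ref{sec:related} discusses the origins of the ideas, and
Section~\ref{sec:future} poses some questions.

\section{Problem Formulation}\label{sec:formulation}
The model below is that of~\cite{LSSM}. We write $[n]=\{1,\ldots,n\}$.

\underline{File model.} The chunks $x_1,\ldots,x_n$ have $d$ bits each and
form the node set of a graph $G$. The file system $P(G,\leq t)$ consists of
the simple paths $p$ of $G$ with $\ell(p)\leq t$ nodes. A \emph{sparse
Hamiltonian graph} is the path $x_1x_2\cdots x_n$ together with $k$ further
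edges, called \emph{arcs}. In~\cite{LSSM} the arcs are few and have distinct
endpoints. We need neither assumption.

\underline{Storage model.} A \emph{store} is a sequence $s=(s_1,\ldots,s_m)$
of $d$-bit functions of the chunks from which all chunks can be recovered. It
is \emph{uncoded} if each $s_j$ is a chunk, and \emph{linear} if encoding and
recovery are done by bitwise XOR. A \emph{window} is a set of consecutive
positions.

\underline{Fragmentation metrics.} Let $\MinS(s,p)$ be the length of a
shortest window that recovers the file $p$, divided by $\ell(p)$. Let
$\MinJ(s,p)$ be the least number of windows, of total length $\ell(p)$, that
together recover $p$. The stretch and jump metrics are
\begin{align*}
S_t(G,m)&=\min_s\max_{p\in P(G,\leq t)}\MinS(s,p),\\
J_t(G,m)&=\min_s\max_{p\in P(G,\leq t)}\MinJ(s,p),
\end{align*}
where $s$ has length $m$. A superscript $u$ or $c$ specifies uncoded or coded
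stores. Coded stores may be nonlinear when $m=n$, and are linear when $m=n+1$.

The \emph{bandwidth} $B(G)$ is the least $B$ for which the nodes can be
ordered with the ends of every edge at most $B$ positions apart. In such an
order a file $p$ fits in a window of length $1+(\ell(p)-1)B$. Hence
$S_t^u(G,n)\leq B(G)$ whenever $G$ has an edge.

\section{Summary of Results}\label{sec:summary}
For the jump metric, Theorem~\ref{thm:main} is the $4$-approximation
theorem~\cite[Thm.~6.1]{LSSM}. The earlier proof breaks a store into blocks,
estimates run counts over overlapping blocks, covers each block by a path, and
finally removes the intersections between these paths. All four steps are
replaced by the pigeonhole argument of Lemma~\ref{lem:three}.

For the stretch metric, the results are the following.
\begin{enumerate}
\item Theorem~\ref{thm:band} gives $B(G)\leq k+1$ for sparse Hamiltonian
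graphs. This implies the bound $\lfloor(9k+1)/5\rfloor$
of~\cite[Thm.~5.1]{LSSM} for all $k\geq1$ and improves it for $k\geq3$. No
grouping of arc endpoints or parity analysis is needed. Unlike the earlier
proof, however, ours does not give an efficient construction.
\item Theorem~\ref{thm:zero} shows that coding without redundancy improves
neither metric~\cite[Thms.~6.3 and~5.3]{LSSM}. We keep the matching step of
the earlier proof and remove its entropy calculation.
\item Theorem~\ref{thm:one} is the normal form for one redundant
chunk~\cite[Thm.~5.4]{LSSM}. A single choice of basis replaces the two-phase
iterative reduction. Proposition~\ref{prop:gain} then bounds the coding gain
by two~\cite[Prop.~5.2]{LSSM}.
\end{enumerate}

\section{The Stretch Metric: Results}\label{sec:stretch}
We consider uncoded stores first, and then the effect of coding.

\subsection{Deduplication without Redundancy}
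As in~\cite{LSSM}, we fold the Hamiltonian path so that the ends of each arc
come to the same height, and we store the nodes in order of height. There are
$k$ conditions to meet, and $k$ folds turn out to be enough. We use the
Borsuk--Ulam theorem~\cite{Borsuk}: a continuous map $f$ from the unit sphere
of $\mathbb{R}^{k+1}$ to $\mathbb{R}^k$ with $f(-z)=-f(z)$ has a zero.

\begin{theorem}\label{thm:band}
Every sparse Hamiltonian graph $G$ with $k\geq1$ arcs satisfies
$B(G)\leq k+1$.
\end{theorem}
\begin{IEEEproof}
Identify $x_u$ with the integer $u$, and let the arcs be $a_ib_i$, $i\in[k]$.
Given a unit vector $z=(z_0,\ldots,z_k)$, cut $[0,n]$ into consecutive
intervals $I_0,\ldots,I_k$ of lengths $nz_0^2,\ldots,nz_k^2$, and define the
height function
$$h_z(u)=\sum_{j=0}^k \operatorname{sgn}(z_j)\,\bigl|I_j\cap[0,u]\bigr|.$$
Each summand is odd in $z$. It is also continuous in $z$, even where $z_j=0$,
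since its absolute value is at most $nz_j^2$. By the Borsuk--Ulam theorem,
some $h=h_z$ has $h(a_i)-h(b_i)=0$ for all $i\in[k]$. This function is
continuous and piecewise linear, with slopes $\pm1$ and at most $k$ turning
points.

Move the turning points slightly, so that $|h(a_i)-h(b_i)|<1$ for all $i$ and
the heights $h(1),\ldots,h(n)$ are distinct. A generic small move achieves
this. Indeed, once the turning points are nonintegers, $h(u)-h(v)$ equals
$\pm(u-v)$ if no turning point separates the nodes $u$ and $v$, and is
otherwise locally a nonconstant affine function of the turning points.

Order the nodes by height, and let $uv$ be an edge with $h(u)<h(v)$. The
distance from $u$ to $v$ in this order is the number of nodes with height in
$(h(u),h(v)]$, a half-open interval of length at most $1$. Nodes on the same
linear piece of $h$ differ in height by at least $1$. Hence each of the at
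most $k+1$ pieces contributes at most one node.
\end{IEEEproof}

The next example shows that the bound is attained.
\begin{example}
Let $L=k^2+1$ and $n=2L(k+1)$, and join $(2i-1)L+1$ to $(2i+1)L$ for each
$i\in[k]$. The $2k$ arc endpoints form a path in $G$, and every node is within
distance $L$ of that path. So $G$ has diameter at most $2L+2k-1$. Joining the
first and last nodes of an optimal order by a shortest path gives
$$B(G)\geq\frac{2L(k+1)-1}{2L+2k-1}>k.$$
\end{example}

\subsection{Coding Versus Repetition}
In both cases below we transform a given store so that no window loses a chunk
that it could recover. The conclusions therefore hold for all file systems at
once.

\subsubsection{Case 1 -- No Redundant Chunks}
We use Hall's theorem~\cite{Hall}: finitely many finite sets have distinct
representatives if, for each $r$, any $r$ of them together contain at least
$r$ elements.

\begin{theorem}\label{thm:zero}
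For all $G$ and $t$ we have $S_t^u(G,n)=S_t^c(G,n)$ and
$J_t^u(G,n)=J_t^c(G,n)$, even if nonlinear codes are allowed.
\end{theorem}
\begin{IEEEproof}
Let $\Sigma=\{0,1\}^d$. The encoding $\Sigma^n\to\Sigma^n$ is injective, hence
bijective, so each $x_i$ is a function of $s$ defined on all of $\Sigma^n$.
Let $R_i$ be the set of positions $j$ such that changing $s_j$ alone can
change $x_i$. Every set of positions that recovers $x_i$ contains $R_i$. Also,
$R_i$ itself recovers $x_i$, because the other entries can be changed one at a
time without affecting $x_i$.

Recovering $r$ chunks requires at least $r$ positions, so the sets $R_i$ have
distinct representatives $j_i$. Store $x_i$ uncoded at position $j_i$. Any set
of positions that recovered a file before now contains all of its chunks.
\end{IEEEproof}

\subsubsection{Case 2 -- One Redundant Chunk}
We regard the chunks as a basis of $\mathbb{F}_2^n$ and write $+$ for XOR. A
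\emph{chain store} has length $n+1$ and the following form. For some $N\geq1$
and distinct chunks $x_{b_1},\ldots,x_{b_N}$, it contains
\begin{equation}\label{eq:chain}
x_{b_1},\ \ x_{b_1}+x_{b_2},\ \ \ldots,\ \ x_{b_{N-1}}+x_{b_N},\ \ x_{b_N}
\end{equation}
at positions $q_1<\cdots<q_{N+1}$, and it contains the other $n-N$ chunks
uncoded. The only linear relation among its entries is that the
terms~\eqref{eq:chain} sum to zero. Thus a window recovers $x_{b_i}$ exactly
when it contains $q_1,\ldots,q_i$ or $q_{i+1},\ldots,q_{N+1}$. It recovers any
other chunk exactly when it contains that chunk.

\begin{theorem}\label{thm:one}
For every linear store $s$ of length $n+1$ there is a chain store in which
each window recovers all the chunks that it recovers in $s$. In particular,
$S_t^c(G,n+1)$ is attained by a chain store for all $G$ and $t$.
\end{theorem}
\begin{IEEEproof}
The $n+1$ entries span $\mathbb{F}_2^n$, so exactly one nonempty set $C$ of
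positions has $\sum_{j\in C}s_j=0$. For $0\leq\beta\leq n+1$ put
$z_\beta=\sum_{j\in C,\,j\leq\beta}s_j$, and note that $z_0=z_{n+1}=0$.

A chunk $x$ is the sum of the entries over exactly two sets of positions, $A$
and $B$, whose symmetric difference is $C$. Name them so that
$\max A\leq\max B$, and let $\beta=\min B-1$. The sets $A$ and $C$ agree up to
position $\beta$, so
\begin{equation}\label{eq:expand}
x=z_\beta+\sum_{j\in A,\ j>\beta}s_j.
\end{equation}
Every window that recovers $x$ has the following property.
\begin{itemize}
\item[$(*)$] It contains all $j\in A$ with $j>\beta$, and it contains
$C\cap(0,\beta]$ or $C\cap(\beta,n+1]$.
\end{itemize}
This is clear if the window contains $A$. Otherwise it contains $B$, hence
$(\beta,\max B]$, and hence all elements of $A\cup B$ beyond $\beta$.

Substitute~\eqref{eq:expand} for each chunk in $\det(x_1,\ldots,x_n)\neq0$ and
expand by multilinearity. Some resulting determinant is nonzero, so each chunk
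can select one term of~\eqref{eq:expand} in such a way that the selected
vectors form a basis. Let $x_{b_1},\ldots,x_{b_N}$ be the chunks that select
their first terms $z_{\beta_1},\ldots,z_{\beta_N}$, numbered so that
$$0=:\beta_0<\beta_1<\cdots<\beta_N<\beta_{N+1}:=n+1.$$
Every other chunk selects some $s_j$, and we store it uncoded at position $j$.
This leaves $N+1$ positions free.

For each $i\in[N+1]$, the set $C\cap(\beta_{i-1},\beta_i]$ contains a free
position $q_i$. Indeed, its entries sum to $z_{\beta_{i-1}}+z_{\beta_i}$, and
if all of them were selected, this would be a nontrivial relation among the
basis vectors. Write the chain~\eqref{eq:chain} at $q_1,\ldots,q_{N+1}$. (If
$N=0$, put a second copy of any chunk at $q_1$, which also gives a chain
store.)

By $(*)$, a window that recovered $x_{b_i}$ in $s$ contains $q_1,\ldots,q_i$
or $q_{i+1},\ldots,q_{N+1}$, and a window that recovered any other chunk
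contains the new position of that chunk.
\end{IEEEproof}

\begin{example}
For $s=(x_1,\,x_1+x_2+x_3,\,x_3,\,x_2)$ we have $C=[4]$, and
\eqref{eq:expand} reads $x_1=z_1$, $x_2=z_3$, $x_3=z_0+s_3$. The selected
basis is $z_1,z_3,s_3$, and the resulting chain store is
$(x_1,\,x_1+x_2,\,x_3,\,x_2)$.
\end{example}

To pass from a chain to a repetition, we duplicate the chunk that belongs to
the widest gap of the chain.
\begin{proposition}\label{prop:gain}
For all $G$ and $t$ we have $S_t^u(G,n+1)\leq2S_t^c(G,n+1)$.
\end{proposition}
\begin{IEEEproof}
Take an optimal chain store, and choose $g\in[N]$ to maximize
$\Delta=q_{g+1}-q_g$. Overwrite~\eqref{eq:chain} with
$x_{b_1},\ldots,x_{b_g},x_{b_g},\ldots,x_{b_N}$. Suppose a window $W$ thereby
loses $x_{b_i}$. Then the chain positions in $W$ are exactly $q_1,\ldots,q_i$
with $i>g$, or exactly $q_{i+1},\ldots,q_{N+1}$ with $i<g$. So $W$ loses no
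other chunk, and it contains $q_g$ and $q_{g+1}$, which gives $|W|>\Delta$.
Extending $W$ to $q_{i+1}$ or to $q_i$, respectively, restores $x_{b_i}$ and
adds at most $\Delta$ positions.
\end{IEEEproof}

\section{The Jump Metric: Results}\label{sec:jump}
Let $T$ be a tree on $n$ nodes with an arbitrary root $r$, and let $T_v$
consist of a node $v$ and all of its descendants. A path is
\emph{unidirectional} if it descends from its top node, always passing from a
parent to a child. A \emph{decomposition} is a partition of the nodes into
unidirectional paths. Its \emph{cost} is the largest number of its members met
by one unidirectional path, and $UF(T,r)$ denotes the minimum cost.

\begin{theorem}\label{thm:main}
Let $\upd^*$ be a decomposition of minimum cost, and let the store $s^*$ list
the paths of $\upd^*$ one after another, in any order and with any directions.
Then
$$\max_{p\in P(T,\leq n)}\MinJ(s^*,p)\leq4J_n^u(T,n).$$
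\end{theorem}

The idea of the proof is visible in a very small case.
\begin{example}
Let $T$ be a root with three children. In any ordering of the four nodes, the
root has at most two neighbors. The file formed by the root and a remaining
child then needs two windows.
\end{example}

To repeat this argument with subtrees in place of children, we introduce
labels. For a sequence $\sigma$ of distinct nodes, a \emph{run} of a path $p$
in $\sigma$ is a maximal block of consecutive entries that belong to $p$. If
$\sigma$ lists all nodes, then $\MinJ(\sigma,p)$ is the number of runs. Note
that deleting entries from $\sigma$ never increases the number of runs.

Fix an ordering $s$ of the nodes that attains $J:=J_n^u(T,n)$, and let $s|T_v$
be its subsequence formed by the nodes of $T_v$. Define $\rho(v)$ to be the
largest number of runs in $s|T_v$ of a path descending from $v$. Then
$1\leq\rho(v)\leq J$. Moreover, $\rho(w)\leq\rho(v)$ for $w\in T_v$, because a
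path descending from $w$ can be extended up to $v$ by nodes outside $T_w$.

\begin{lemma}\label{lem:three}
No subtree $T_v$ contains three pairwise disjoint subtrees $T_a,T_b,T_c$ with
$\rho(a)=\rho(b)=\rho(c)=\rho(v)$.
\end{lemma}
\begin{IEEEproof}
Suppose it does. Being disjoint, the three subtrees do not contain $v$. Let
$\sigma$ be the subsequence of $s$ formed by $\{v\}\cup T_a\cup T_b\cup T_c$.
Since $v$ has at most two neighbors in $\sigma$, one of the subtrees, say
$T_a$, contains none of them.

Take a path that attains $\rho(a)$ and extend it up to $v$. The extended path
avoids $T_b$ and $T_c$, so $v$ alone forms one of its runs in $\sigma$.
Deleting $v$ removes this run, and after $T_b$ and $T_c$ are deleted as well,
$\rho(a)$ runs still remain. The path therefore has at least $\rho(a)+1$ runs
in $\sigma$, and hence in $s|T_v$. This contradicts $\rho(v)=\rho(a)$.
\end{IEEEproof}

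\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Cut every edge of $T$ whose ends have different labels. Each component is a
rooted tree with a constant label. The subtrees of $T$ rooted at its leaves
are pairwise disjoint, so by Lemma~\ref{lem:three} it has at most two leaves.
It thus splits into at most two unidirectional paths. The labels along a
unidirectional path are monotone and lie in $[J]$, so such a path meets at
most $J$ components. We have found a decomposition of cost at most $2J$, and
so
$$UF(T,r)\leq2J.$$

Every file $p$ is a union of two unidirectional paths, and therefore meets at
most $2UF(T,r)\leq4J$ members of $\upd^*$. Two paths in a tree can only
intersect in a subpath, so each of these members contributes a single block of
consecutive positions of $s^*$. Hence $\MinJ(s^*,p)\leq4J$.
\end{IEEEproof}

\begin{remark}
For completeness, we recall from~\cite{LSSM} how $\upd^*$ is found in time
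$O(n)$. Let $u_1\geq u_2$ be the two largest values of $UF$ among the subtrees
rooted at the children of $v$, with missing values taken to be $0$. A
decomposition of $T_v$ restricts to each of these subtrees, and its path
through $v$ enters at most one of them. Hence $UF(T_v,v)\geq\max(u_1,u_2+1)$.
Equality is reached by decomposing the subtrees optimally and attaching $v$ to
the path of a child with value $u_1$, or leaving $v$ alone if it is a leaf.
One pass from the leaves to the root therefore produces $\upd^*$.
\end{remark}

\section{Related Works}\label{sec:related}
The closest work is~\cite{LSSM}, which contains the only earlier proofs of
these results that we know of. Besides the model and the statements listed in
Section~\ref{sec:summary}, we take from it the idea of folding and sorting by
height, the diameter argument for lower bounds on the bandwidth, the use of
Hall's theorem, and the two representations of a chunk in a store with one
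parity check. The last paragraph of the proof of Theorem~\ref{thm:main} also
follows~\cite{LSSM}. The new part of that proof is the derivation of
$UF(T,r)\leq2J$, which takes the place of~\cite[Thm.~6.2]{LSSM}.

The quantity $UF(T,r)$ is the classical Strahler number of the tree. Crespelle
and Gambette~\cite{CG} related this rank to path partitions and used it to
approximate the contiguity of cographs, where neighborhoods rather than paths
must be covered by few intervals. They too obtain lower bounds on the number
of intervals from the branching of a tree. The form of Lemma~\ref{lem:three}
resembles the three-branch rule for the search number and the pathwidth of
trees~\cite{Parsons,EST}.

The first paragraph of the proof of Theorem~\ref{thm:band} is the standard
topological proof of the Hobby--Rice theorem and of necklace
bisection~\cite{HR,Pinkus,AW}, applied to the intervals spanned by the arcs.
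Our contribution there is to recognize folding as a halving problem. Selecting
independent representatives from a nonzero term of a determinant, as in
Theorem~\ref{thm:one}, is a standard device, closely related to Rado's
theorem~\cite{Rado}.

\section{Future Work}\label{sec:future}
The proofs suggest the following questions.
\begin{enumerate}
\item \emph{Find an order of bandwidth $k+1$ in polynomial time.} The folding
in Theorem~\ref{thm:band} solves a consensus-halving problem in which every
agent values a single interval. Algorithms for this special case are studied
in~\cite{FHSZ}.
\item \emph{Find normal forms for two or more redundant chunks.} The
determinant step applies at any redundancy, but an analog of the
expansion~\eqref{eq:expand} is needed.
\item \emph{Determine the best constant in Theorem~\ref{thm:main}.} Our labels
take only unidirectional files into account, which leaves room for a sharper
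comparison.
\end{enumerate}

\end{document}
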